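\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ISO}[1]{\mathrm{ISO}(#1)}
\newcommand{\LAS}[1]{\mathrm{LAS}(#1)}
\newcommand{\LASP}[1]{\mathrm{LAS}^{+}(#1)}
\newcommand{\CONT}[1]{\textsc{Cont}(#1)}
\newcommand{\COMP}[1]{\textsc{Comp}(#1)}
\newcommand{\LC}{\mathsf{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\conc}{\,\widehat{\ }\,}
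\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\atp}{\mathrm{atp}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\PI}{\textbf{I}}
\newcommand{\PII}{\textbf{II}}

\begin{document}

\title{Pebble Games and Semidefinite Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe and Otto refined the Sherali--Adams relaxations of graph isomorphism to
a hierarchy with half-integral levels, matched these levels with counting
pebble games, and separated them by graphs of exponential size. We strengthen
their separation theorem and extend it to the Lasserre hierarchy, with and
without non-negativity constraints. We give
(a)~a proof that Lasserre level~$t$ subsumes Sherali--Adams level~$3t/2$, where
level $t-1/2$ was known, and that this is optimal for every $t\neq2$;
(b)~the complete list of implications between the levels of the three
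hierarchies;
(c)~for each level of each hierarchy, one pair of graphs that is distinguished
by exactly those relaxations that subsume this level. These graphs have bounded
degree, and their size is linear in the level, which is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

We compare the linear and the semidefinite programming relaxations of the graph
isomorphism problem, level by level. Our starting point is the separation
theorem of Grohe and Otto~\cite{GO} for the linear ones.

Two graphs with adjacency matrices $A$ and $B$ are isomorphic when $AX=XB$ for
some permutation matrix $X$. Tinhofer~\cite{Tin} showed that admitting doubly
stochastic $X$ gives the power of colour refinement, and so of the two-variable
counting logic $\LC^2$. Atserias and Maneva~\cite{AM} and Malkin~\cite{Mal}
found that the Sherali--Adams relaxations $\ISO{k}$ of this system alternate in
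strength with the $k$-variable counting logics $\LC^k$. Grohe and Otto inserted
half steps, obtaining a chain
\[
\ISO{1},\quad \ISO{3/2},\quad \ISO{2},\quad \ISO{5/2},\quad\ldots
\]
in which $\ISO{k-1/2}$ captures $\LC^k$-equivalence, and in which the integral
levels correspond to a weakened pebble game. Their gap theorem
\cite[Theorem~5.17]{GO} says that, from level $3/2$ on, every half step adds
power. The graphs that witness this have size and degree exponential in the
level.

On the semidefinite side there are the levels $\LAS{t}$ of the Lasserre
hierarchy~\cite{Las}, and their variants $\LASP{t}$ with non-negative
variables. Linear lower bounds for them were proved in \cite{CSS,OWWZ}, and
Atserias and Fijalkow~\cite{AF} showed that they agree with the Sherali--Adams
levels up to a constant factor. The closest work to ours is that of Roberson
and Seppelt~\cite{RS}. Write $\Sigma'\Rightarrow\Sigma$ if $\Sigma$ is solvable
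for every pair of graphs for which $\Sigma'$ is. In the present notation they
proved
\[
\ISO{3t-1/2}\Rightarrow\LASP{t}\Rightarrow\LAS{t}\Rightarrow\ISO{t-1/2},
\qquad \LASP{t}\Rightarrow\ISO{2t-1/2},
\]
and $\ISO{3t-3/2}\not\Rightarrow\LAS{t}$. They did not determine how many
Sherali--Adams levels a Lasserre level subsumes. At the bottom of the
hierarchy, $\LASP{1}$ is known to capture $\LC^3$-equivalence~\cite{MRV,RS},
and Neuen and Seppelt~\cite{NS} have recently shown that $\LAS{1}$ is strictly
weaker.

We settle all comparisons between these three hierarchies. The implications
that hold are exactly those in Table~\ref{tab:main}
(Theorems~\ref{thm:impl} and~\ref{thm:gap}).

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & \Rightarrow\ISO{j} & \Rightarrow\LAS{t} & \Rightarrow\LASP{t}\\ \hline
\ISO{i} & j\le\max(i,3/2) & i\ge 3t-1/2 & i\ge 3t-1/2\\
\LAS{s} & j\le 3s/2\ \text{ or }\ (s,j)=(2,7/2) & s\ge t & 3s\ge4t\\
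\LASP{s} & j\le 2s\ \text{ or }\ (s,j)=(1,5/2) & s\ge t & s\ge t
\end{array}
\]
\caption{The implications, for $i,j\in\{1,3/2,2,\ldots\}$ and
$s,t\in\{1,2,\ldots\}$.}\label{tab:main}
\end{table}

In particular, for $t\neq2$,
\[
\ISO{3t-1/2}\;\Rightarrow\;\LAS{t}\;\Rightarrow\;\ISO{3t/2},
\]
and neither side can be improved by even half a step. In logical terms,
$\LAS{t}$ subsumes $\lfloor(3t+1)/2\rfloor$ variables and no more, except that
$\LAS{2}$ subsumes four. Non-negativity constraints add power at every level,
and dispensing with them costs exactly a factor $4/3$, rounded up.

All non-implications in one column of the table are witnessed at once. For each
system $\Sigma$ we construct a single pair of graphs that is distinguished by
$\Sigma$, but by no system that fails to imply $\Sigma$. For $\Sigma=\ISO{j}$
this strengthens the gap theorem of Grohe and Otto in two ways.
\begin{enumerate}
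\item The graphs have $O(j)$ vertices and degree at most $10$, in place of
  exponential size and degree. Linear size is optimal.
\item They remain indistinguishable for all semidefinite relaxations for which
  this is possible, roughly up to Lasserre level $2j/3$.
\end{enumerate}
We have not optimised the constant in $O(j)$ or the bound on the degree.

The factor $3/2$ has a simple source. A solution of $\LAS{t}$ respects products
of matrices indexed by $t$-tuples, and such a product involves three blocks of
$t$ variables. To multiply two functions pointwise, it suffices to place each
of their variables in two of the three blocks. For the separations we build
graphs on which no cheaper placement exists. To keep these graphs small without
losing a single pebble, we use superconcentrators that work in place.

\section{Pebble games and systems of constraints}

Graphs are finite, non-empty, simple and uncoloured. Throughout, $\CA$ and
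$\CB$ are graphs with adjacency matrices $A$ and $B$; the letters $a$ and $b$
range over their respective vertices. We write $\CA^d$ for the set of
$d$-tuples of vertices, and $\ba\frac{a}{i}$ for $\ba$ with its $i$-th entry
replaced by $a$. The \emph{atomic type} $\atp(\ba)$ records which entries of
$\ba$ are equal and which are adjacent. As in~\cite{GO}, $\ba\bb$ stands for
the \emph{set} of pairs $a_ib_i$, and $p\conc ab$ for $p\cup\{ab\}$. The set
$\ba\bb$ is a \emph{local isomorphism} if $\atp(\ba)=\atp(\bb)$.

A position in the \emph{bijective $k$-pebble game} is a set of at most $k$
pairs $ab$, initially empty. In each round player \PI\ retains at most $k-1$ of
these pairs, player \PII\ proposes a bijection between the vertex sets, and
\PI\ adds one pair from this bijection. Player \PII\ wins if she can always
move and all positions are local isomorphisms. By Hella's theorem~\cite{Hel},
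she has a winning strategy if, and only if, $\CA$ and $\CB$ are
$\LC^k$-equivalent.

Our systems have real variables $X_p$, indexed by sets $p$ of pairs $ab$. The
equation $\CONT{0}$ is $X_\emptyset=1$. For $\ell\ge1$ we have, for all $a$,
$b$ and all $p$ with $|p|=\ell-1$,
\begin{align*}
\CONT{\ell}:&\qquad \textstyle X_p=\sum_{b'}X_{p\conc ab'}=\sum_{a'}X_{p\conc a'b},\\
\COMP{\ell}:&\qquad \textstyle\sum_{a'}A_{aa'}X_{p\conc a'b}=\sum_{b'}X_{p\conc ab'}B_{b'b}.
\end{align*}
Note that $\CONT{0}$ and $\CONT{1}$ force the graphs to have equally many
vertices. We say that $X$ is \emph{supported by local isomorphisms} if $X_p=0$
for every $p$ that is not a local isomorphism.

\begin{center}
\framebox{\begin{minipage}{0.9\textwidth}
$\ISO{j}$, for $j\in\{1,3/2,2,\ldots\}$, in variables $X_p$ with
$|p|\le\lceil j\rceil$:
\begin{quote}
$\CONT{\ell}$ for $\ell\le\lceil j\rceil$;\quad
$\COMP{\ell}$ for $\ell\le\lfloor j\rfloor$;\quad all $X_p\ge0$.
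\end{quote}
$\LAS{t}$, for $t\in\{1,2,\ldots\}$, in variables $X_p$ with $|p|\le2t$:
\begin{quote}
$\CONT{\ell}$ for $\ell\le2t$;\quad $X$ is supported by local isomorphisms;\\
the matrix $(X_{p\cup q})_{|p|,|q|\le t}$ is positive semidefinite.
\end{quote}
$\LASP{t}$ is $\LAS{t}$ together with $X_p\ge0$ for all $p$.
\end{minipage}}
\end{center}

These are the systems of \cite{GO} and of \cite[Section~2.4]{RS}.\footnote{The
definition in \cite{RS} omits $\CONT{2t}$. It is shown there that adding it
does not affect solvability, with or without non-negativity.} We call $j$ and
$t$ their \emph{levels}. A system \emph{distinguishes} two graphs if it has no
solution for them. We use the following known results.

\begin{theorem}[Grohe and Otto {\cite[Lemma~5.3, Theorem~5.9]{GO}},
Tinhofer~\cite{Tin}]\label{thm:GO}
\begin{enumerate}
\item[(a)] For $k\ge2$, $\ISO{k-1/2}$ is solvable if, and only if, $\CA$ and
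  $\CB$ are $\LC^k$-equivalent. For $k=2$ this is also equivalent to
  solvability of $\ISO{1}$.
\item[(b)] For $j\ge2$, all solutions of $\ISO{j}$ are supported by local
  isomorphisms.
\end{enumerate}
\end{theorem}

\begin{theorem}[Roberson and Seppelt {\cite[Theorems~1.3 and~2.8]{RS}}]
\label{thm:RS}
If $\CA$ and $\CB$ are $\LC^{3t}$-equivalent, then $\LASP{t}$ is solvable.
\end{theorem}

\section{Tools from linear algebra and combinatorics}

\subsection{Preserved functions}

Call $X=(X_p)_{|p|\le s}$ \emph{admissible of level $s\ge1$} if it satisfies
$\CONT{\ell}$ for $\ell\le s$ and is supported by local isomorphisms. For
$0\le d\le s$ let $X^{(d)}$ be the $\CA^d\times\CB^d$ matrix with entries
$X_{\ba\bb}$.

A \emph{function in $d$ variables} is a real function $f$ on the disjoint union
of $\CA^d$ and $\CB^d$. We regard its two restrictions $f^\CA$ and $f^\CB$ as
column vectors. It is \emph{atomic} if its value depends only on the atomic
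type of the argument. It is \emph{preserved} by $X$ if
\[
X^{(d)}f^\CB=f^\CA\qquad\text{and}\qquad (X^{(d)})\T f^\CA=f^\CB .
\]
The preserved functions in $d$ variables form a vector space $\CP_d$. To
\emph{slide} the $i$-th variable of $f$ means to pass to the function
$\ba\mapsto\sum_aA_{a_ia}f(\ba\frac ai)$, defined likewise on $\CB^d$. The next
lemma is in the spirit of the homomorphism tensor calculus of~\cite{GRS}.

\begin{lemma}\label{lem:pres}
Let $X$ be admissible of level $s$, and consider functions in at most $s$
variables.
\begin{enumerate}
\item[(a)] Constants are preserved. A preserved function remains preserved if
  we permute its variables, add a dummy variable, sum over a variable, or
  multiply by an atomic function. The entries of $f^\CA$ and of $f^\CB$ have
  the same sum for every preserved $f$.
\item[(b)] If $X$ satisfies $\COMP{\ell}$ for $\ell\le d$, then $\CP_d$ is
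  closed under sliding.
\item[(c)] If $X^{(d)}\ge0$, then $\CP_d$ is closed under pointwise products.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Permutations are clear. For $d<s$ the continuity equations say
\begin{equation}\label{eq:marg}
\textstyle\sum_{b'}X^{(d+1)}_{\ba a,\bb b'}=X^{(d)}_{\ba,\bb}
=\sum_{a'}X^{(d+1)}_{\ba a',\bb b}.
\end{equation}
The first equality gives $\sum_{\bb,b'}X^{(d+1)}_{\ba a,\bb b'}f(\bb)=f(\ba)$
for $f\in\CP_d$. The second gives
$\sum_\bb X^{(d)}_{\ba,\bb}\sum_bg(\bb b)=\sum_{a'}g(\ba a')$ for
$g\in\CP_{d+1}$. Together with the symmetric identities, this deals with dummy
variables and sums. As $X_\emptyset=1$, the space $\CP_0$ consists of the
constants, which yields the first and the last assertion. Finally, an atomic
function takes the same value at $\ba$ and $\bb$ whenever $X_{\ba\bb}\neq0$.

(b) Sliding the $i$-th variable is multiplication by symmetric matrices
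$A^{(i)}$ and $B^{(i)}$. The compatibility equations say that
$A^{(i)}X^{(d)}=X^{(d)}B^{(i)}$. Use this identity and its transpose.

(c) All row and column sums of $X^{(d)}$ are $1$. For $f\in\CP_d$, therefore,
\[
\textstyle\sum_{\ba,\bb}X_{\ba\bb}\bigl(f(\ba)-f(\bb)\bigr)^2
=\|f^\CA\|^2+\|f^\CB\|^2-2(f^\CA)\T X^{(d)}f^\CB=0,
\]
since the last product equals both $\|f^\CA\|^2$ and $\|f^\CB\|^2$. So
$f(\ba)=f(\bb)$ whenever $X_{\ba\bb}\neq0$, and multiplication by $f$ maps
$\CP_d$ into itself.
\end{proof}

Suppose that $\CP_d$ is closed under pointwise products. Then it is a unital
algebra of functions on a finite set. It is thus spanned by the indicator
functions of the blocks of a partition of $\CA^d\cup\CB^d$, which we call
\emph{classes}. By (a), every class contains equally many tuples from both
graphs.

\subsection{Semidefinite solutions}

A function in $2t$ variables can be read as a pair of square matrices indexed
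by $t$-tuples. The \emph{matrix product} of two such functions is
$(\bx,\bz)\mapsto\sum_\by f(\bx,\by)g(\by,\bz)$. Part (c) below is the
multiplicative domain argument of Choi~\cite{Choi}, which was applied to graph
isomorphism in \cite{MRV,RS}.

\begin{lemma}\label{lem:sdp}
Let $X$ be a solution of $\LAS{t}$. Then
\begin{enumerate}
\item[(a)] $|X_p|\le1$ for all $p$;
\item[(b)] $X$ satisfies $\COMP{\ell}$ for all $\ell\le2t$;
\item[(c)] $\CP_{2t}$ is closed under matrix products.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose real vectors $v_p$, for $|p|\le t$, with
$\langle v_p,v_q\rangle=X_{p\cup q}$.

(a) We have $\|v_p\|^2=\langle v_p,v_\emptyset\rangle\le\|v_p\|$, so all these
vectors have norm at most $1$.

(b) For $|q|\le t-1$ put $u=\sum_{a'}A_{aa'}v_{q\conc a'b}$ and
$w=\sum_{b'}B_{b'b}v_{q\conc ab'}$. The vectors $v_{q\conc a'b}$ for distinct
$a'$ are orthogonal, so $\|u\|^2=\sum_{a'}A_{aa'}X_{q\conc a'b}$. Since
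$X_{q\conc a'b\conc ab'}\neq0$ implies $A_{aa'}=B_{b'b}$, we also have
\[
\textstyle\langle u,w\rangle=\sum_{a'}A_{aa'}\sum_{b'}X_{q\conc a'b\conc ab'}
=\sum_{a'}A_{aa'}X_{q\conc a'b}=\|u\|^2 .
\]
Symmetrically $\langle u,w\rangle=\|w\|^2$, whence $u=w$. Taking inner products
with $v_{q'}$ for $|q'|\le t$ gives the compatibility equation for
$p=q\cup q'$, and every $p$ with $|p|<2t$ has this form.

(c) Let $K_h$ be the $\CA^t\times\CB^t$ matrix whose $(\ba,\bb)$-entry is the
$h$-th coordinate of $v_{\ba\bb}$. A function with matrices $F$ on $\CA$ and
$F'$ on $\CB$ is preserved precisely if
\begin{equation}\label{eq:kraus}
\textstyle\sum_hK_hF'K_h\T=F\qquad\text{and}\qquad\sum_hK_h\T FK_h=F'.
\end{equation}
The pair of unit matrices is atomic, hence preserved. So $\sum_hK_hK_h\T$ and
$\sum_hK_h\T K_h$ are unit matrices. For the Frobenius norm it follows that
\[
\textstyle\sum_h\|FK_h-K_hF'\|^2
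=\|F\|^2+\|F'\|^2-2\sum_h\langle FK_h,K_hF'\rangle .
\]
Under \eqref{eq:kraus} the last sum equals both $\|F\|^2$ and $\|F'\|^2$, and
so $FK_h=K_hF'$ for all $h$. Conversely, these identities imply
\eqref{eq:kraus}. They are clearly inherited by matrix products.
\end{proof}

Grohe and Otto improve a solution $X$ by passing to $(XX\T)^NX$. We take the
limit of this process.

\begin{lemma}\label{lem:limit}
Let $X$ be a solution of $\LAS{t}$ such that $\CP_d$ is closed under pointwise
products, for some $1\le d\le2t$. Then $\LAS{t}$ has a solution $X'$ with
$X'_p\ge0$ for all $|p|\le d$.
\end{lemma}

\begin{proof}
Solutions can be transposed, and they can also be composed. Let $X$ be a
solution for $\CA,\CB$ and $Y$ one for $\CB,\CC$. For tuples of any length up
to $2t$ put
\[
\textstyle(XY)_{\ba\bc}=\sum_\bb X_{\ba\bb}Y_{\bb\bc}.
\]
This vanishes unless $p=\ba\bc$ is a local isomorphism. In that case it equals
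$\sum_qX_qY_{p\circ q^{-1}}$, where $q$ ranges over the injections of the
domain of $p$ into $\CB$. So it depends on the set $p$ only. The continuity
equations follow from \eqref{eq:marg}. If $v_p$ and $w_p$ are Gram vectors for
$X$ and $Y$, then the vectors $\sum_\bb v_{\ba\bb}\otimes w_{\bb\bc}$, for
tuples of length at most $t$, are Gram vectors for $XY$. Thus $XY$ solves
$\LAS{t}$, and $(XY)^{(e)}=X^{(e)}Y^{(e)}$ for all $e\le2t$.

By Lemma~\ref{lem:sdp}(a), the powers of the positive semidefinite matrix
$X^{(e)}(X^{(e)})\T$ are bounded. They therefore converge to the orthogonal
projection $\Pi_e$ onto its fixed space, which is $\{f^\CA:f\in\CP_e\}$. Hence
the solutions $(XX\T)^NX$ converge to a solution $X'$ with
$X'^{(e)}=\Pi_eX^{(e)}$. Let $f_1,f_2,\ldots$ be the indicator functions of the
classes of $\CP_d$. Then
\[
X'^{(d)}=\sum_i\frac{f_i^\CA(f_i^\CA)\T}{\|f_i^\CA\|^2}\,X^{(d)}
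=\sum_i\frac{f_i^\CA(f_i^\CB)\T}{\|f_i^\CA\|^2}\;\ge\;0 .
\]
Every $X'_p$ with $1\le|p|\le d$ is an entry of this matrix.
\end{proof}

\subsection{Switching networks}

A \emph{network} on a set $R$ of \emph{wires} is a sequence of two-element
subsets of $R$, called \emph{switches}. Think of tokens on some of the wires,
and of holes on the others. The switches are visited in order, and at each we
may choose to exchange the contents of its two wires. The network is
\emph{universal} if, for all $I,J\subseteq R$ with $|I|=|J|$, tokens on $I$ can
be brought to $J$ in this way.

The following lemma is an in-place version of the existence of linear-size
superconcentrators. Its ingredients, random concentrators and recursion, are
those of Pinsker~\cite{Pin} and Pippenger~\cite{Pip}.

\begin{lemma}\label{lem:net}
There is a constant $c$ such that for every $n$ there is a universal network on
$n$ wires with at most $cn$ switches.
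\end{lemma}

\begin{proof}
Put $\epsilon=1/1000$, $d=2/\epsilon^2$ and $c=4(d+6)$. For $n\le1000$ use
every pair of wires as a switch. For larger $n$ split $R$ into $R'$, of size
$n'=\lfloor n/4\rfloor\ge n/8$, and $R''=R\setminus R'$. We need two sets of
switches, each arranged in any order.
\begin{enumerate}
\item[(i)] A set $M_1$ of at most $dn$ switches, such that any two disjoint
  sets of at least $\epsilon n$ wires are joined by a switch. For $dn$
  independent random pairs, the probability of failure is at most
  $3^n(1-\epsilon^2)^{dn}\le3^ne^{-2n}<1$.
\item[(ii)] A set $M_2$ of at most $3n$ switches between $R''$ and $R'$, along
  which every set of at most $\epsilon n$ wires in $R''$ can be matched into
  $R'$. Let each wire in $R''$ pick three random partners independently. By
  Hall's theorem, the probability of failure is at most
  \[
  \sum_{1\le u\le\epsilon n}\binom nu\binom{n'}u\Bigl(\frac u{n'}\Bigr)^{3u}
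  \le\sum_{1\le u\le\epsilon n}\Bigl(\frac{e^2nu}{n'^2}\Bigr)^u
  \le\sum_{u\ge1}(64e^2\epsilon)^u<1 .
  \]
\end{enumerate}
Let $N'$ be a universal network on $R'$ given by induction. The network
\[
M_1,\;N',\;M_2,\;N',\;M_2,\;N'
\]
has at most $3cn/4+(d+6)n=cn$ switches. We show that it is universal.

First switch along a maximal matching in $M_1$ between $I\setminus J$ and
$J\setminus I$, and let $I$ now denote the new set of tokens. No switch of
$M_1$ joins $P=I\setminus J$ to $Q=J\setminus I$, so $|P|=|Q|<\epsilon n$. The
set $R'$ carries at least $\epsilon n$ holes or at least $\epsilon n$ tokens.
Since tokens and holes play symmetric roles, we may assume the former.

Match $P\cap R''$ into $R'$. Use $N'$ to put holes on the partners, and $M_2$
to move the tokens from $P\cap R''$ into these holes. Now $R'$ carries
$|I\cap R'|+|P\cap R''|\ge|P|=|Q|$ tokens. So we can match $Q\cap R''$ into
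$R'$, put tokens on the partners by $N'$, and move them to $Q\cap R''$ by
$M_2$. At this point the tokens on $R''$ occupy exactly $J\cap R''$. The last
copy of $N'$ moves the others to $J\cap R'$.
\end{proof}

\section{From Lasserre to Sherali--Adams}

In this section we prove the implications in Table~\ref{tab:main}. They come
from the following form of Lemma~\ref{lem:sdp}(c), in which the three blocks of
variables may overlap.

\begin{lemma}\label{lem:blocks}
Let $X$ solve $\LAS{t}$, and let $Z_1,Z_2,Z_3$ be sets of at most $t$ variables
each. Let $f$ and $g$ be preserved functions whose variables lie in
$Z_1\cup Z_2$ and in $Z_2\cup Z_3$, respectively, and let
$H\subseteq Z_1\cup Z_3$. Then the sum $h$ of $fg$ over all variables in
$(Z_1\cup Z_2\cup Z_3)\setminus H$ is a preserved function of the variables in
$H$.
\end{lemma}

\begin{proof}
Take disjoint $t$-tuples $\bz^1,\bz^2,\bz^3$ of new variables. In $\bz^i$
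designate a separate copy of each variable of $Z_i$, and call the remaining
entries idle. Let $e_{ij}(\bz^i,\bz^j)$ be the atomic $0/1$-function which says
that the two copies of each variable in $Z_i\cap Z_j$ are equal. Read the
arguments of $f$ from copies in $\bz^1\bz^2$, and those of $g$ from copies in
$\bz^2\bz^3$. By Lemma~\ref{lem:pres}(a), $e_{12}f$ and $e_{23}g$ lie in
$\CP_{2t}$. So does their matrix product, and hence so does
\[
\textstyle\sum_{\bz^2}e_{12}\,e_{23}\,e_{13}\,f\,g .
\]
The factor $e_{12}e_{23}e_{13}$ is $1$ exactly when all copies of each variable
agree. Now sum over all entries of $\bz^1\bz^3$ except for one copy of each
variable in $H$. The result is preserved. It equals $n^uh$, where $n$ is the
common order of the graphs and $u$ is the number of idle entries.
\end{proof}

\subsection{From solutions to non-negative solutions}

\begin{proposition}\label{prop:nonneg}
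Let $X$ solve $\LAS{t}$ and let $k=\lfloor3t/2\rfloor$. Then $\CP_k$ is closed
under pointwise products. Consequently $\LAS{t}$ has a solution that is
non-negative for all $|p|\le3t/2$.
\end{proposition}

\begin{proof}
Cut the list $x_1,\ldots,x_k,x_1,\ldots,x_k$ into three consecutive pieces
$Z_1,Z_2,Z_3$ of length at most $t$. Since $k\ge t$, the two occurrences of a
variable fall into different pieces. Hence any two pieces together contain all
$k$ variables. Apply Lemma~\ref{lem:blocks} with $H=\{x_1,\ldots,x_k\}$, and
then Lemma~\ref{lem:limit}.
\end{proof}

\subsection{From solutions to strategies}

The remaining half step is obtained through the pebble game.

\begin{lemma}\label{lem:game}
Let $X$ be admissible of level at least $k\ge1$, with $\CP_k$ closed under
pointwise products. Suppose that
\begin{equation}\label{eq:step}
\textstyle h(\bx)=\sum_y\eta(\bx,y)\prod_{i=1}^kf_i(\bx\frac yi)
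\end{equation}
is preserved for all $f_1,\ldots,f_k\in\CP_k$ and every indicator function
$\eta$ of an atomic type of $(k+1)$-tuples. Then $\ISO{k+1/2}$ is solvable.
\end{lemma}

\begin{proof}
Let $\ba$ and $\bb$ lie in the same class of $\CP_k$. Then $h(\ba)=h(\bb)$ for
every $h$ as in \eqref{eq:step}. Letting the $f_i$ range over the indicator
functions of classes, we obtain a bijection $a\mapsto b$ such that
$\atp(\ba a)=\atp(\bb b)$ and such that, for every $i$, the tuples
$\ba\frac ai$ and $\bb\frac bi$ share a class.

In the bijective $(k+1)$-pebble game, \PII\ maintains the following invariant:
every set of at most $k$ pairs of the position is contained in $\ba\bb$ for
some $\ba,\bb$ in a common class. This holds initially, as every class meets
both graphs. In each round she takes such $\ba,\bb$ for the retained pairs and
plays the above bijection. The new position is contained in $\ba\bb\conc ab$,
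which is a local isomorphism, and the invariant persists. So she wins, and
Theorem~\ref{thm:GO}(a) applies.
\end{proof}

\begin{theorem}\label{thm:impl}
All implications listed in Table~\ref{tab:main} hold.
\end{theorem}

\begin{proof}
Within each hierarchy, solutions restrict to lower levels, and trivially
$\LASP{t}\Rightarrow\LAS{t}$. The rest of the first row follows from
Theorems~\ref{thm:GO}(a) and~\ref{thm:RS}. By Lemma~\ref{lem:sdp}(b), a
solution of $\LASP{t}$ solves $\ISO{2t}$. For the same reason, the solution of
$\LAS{s}$ provided by Proposition~\ref{prop:nonneg} restricts to a solution of
$\ISO{\lfloor3s/2\rfloor}$. It also restricts to a solution of $\LASP{t}$ if
$2t\le3s/2$.

Three implications remain, and for each we use Lemma~\ref{lem:game}. Closure of
$\CP_k$ under products holds by Proposition~\ref{prop:nonneg} in the first two
cases, and by Lemma~\ref{lem:pres}(c) in the third.

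\medskip\noindent
\emph{$\LAS{t}\Rightarrow\ISO{3t/2}$ for odd $t$.} Here $k=(3t-1)/2$, so that
$t\le k<2t$. Cut the list $x_1,\ldots,x_k,x_1,\ldots,x_k,y$ into three
consecutive pieces of length $t$. Any two pieces contain all the $x_i$, and
$y\in Z_3$. By Lemma~\ref{lem:blocks}, $\CP_{k+1}$ is closed under
multiplication by preserved functions of $x_1,\ldots,x_k$. By symmetry, the
same holds for preserved functions of any $k$ of the $k+1$ variables. Start
from $\eta\in\CP_{k+1}$, multiply by the factors in \eqref{eq:step} one at a
time, and sum over $y$.

\medskip\noindent
\emph{$\LAS{2}\Rightarrow\ISO{7/2}$.} Here $k=3$. Lemma~\ref{lem:blocks} with
$Z_1=\{x_2,y\}$, $Z_2=\{x_3,y\}$ and $Z_3=\{x_1,x_3\}$ shows that
$f_1(y,x_2,x_3)f_2(x_1,y,x_3)$ lies in $\CP_4$. Let $f$ be its product with
$\eta$. Apply the lemma again, to $f$ and $g=f_3(x_1,x_2,y)$, with
$Z_1=\{x_1,x_3\}$, $Z_2=\{x_2,y\}$, $Z_3=\{x_1,x_2\}$ and $H=\{x_1,x_2,x_3\}$.

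\medskip\noindent
\emph{$\LASP{1}\Rightarrow\ISO{5/2}$} (known from \cite{MRV}). Here $k=2$, and
$\eta$ is a product of atomic functions of the pairs $(x_1,y)$, $(y,x_2)$ and
$(x_1,x_2)$. So $h$ is an atomic function times a matrix product of two
preserved functions.
\end{proof}

\section{The gaps}

We now show that Table~\ref{tab:main} is complete, in the following strong
sense.

\begin{theorem}\label{thm:gap}
Let $\Sigma$ be any of the systems $\ISO{\ell}$, $\LAS{\ell}$, $\LASP{\ell}$.
There are graphs $\CA$ and $\CB$, with $O(\ell)$ vertices and maximum degree at
most $10$, such that a system $\Sigma'$ from the three hierarchies
distinguishes $\CA$ and $\CB$ if, and only if, the implication
$\Sigma'\Rightarrow\Sigma$ is listed in Table~\ref{tab:main}.
\end{theorem}

The order of magnitude is optimal: $\ISO{k-1/2}$ distinguishes any two
non-isomorphic graphs with at most $k$ vertices, because player \PI\ can pebble
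all vertices.

As in \cite{GO}, the graphs arise from the construction of Cai, F\"urer and
Immerman~\cite{CFI}. The new ingredient is the choice of base graphs.

\subsection{Legs and stars}

Let $r\ge2$, and fix a universal network on $r$ wires as in
Lemma~\ref{lem:net}. The \emph{leg} of width $r$ consists of $r$ disjoint
paths, one for each wire, and of some further edges called \emph{rungs}. The
paths pass in order through ten disjoint \emph{layers} $K_1,\ldots,K_{10}$,
each containing one vertex of every path. They start in $K_1$, the set of
\emph{terminals}, and end in $K_{10}$. Between any two consecutive layers lies
a copy of the network: for each switch in turn, we put a new vertex on each of
its two wires and join these two vertices by a rung. The leg is connected and
has $O(r)$ vertices and maximum degree $3$. Its \emph{core} is
$K=K_1\cup\dots\cup K_{10}$, so $|K|=10r$.

\begin{lemma}\label{lem:leg}
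\begin{enumerate}
\item[(a)] Any $r$ core vertices are joined to the terminals by $r$ disjoint
  paths in the leg.
\item[(b)] Any two sets of at least $3r$ core vertices are joined by $r$
  disjoint paths in the leg.
\end{enumerate}
\end{lemma}

\begin{proof}
Following the tokens through the network shows that sets $I\subseteq K_h$ and
$J\subseteq K_{h+1}$ of equal size are joined by $|I|$ disjoint paths whose
inner vertices lie strictly between the two layers.

Let $C\subseteq K_h\cup\dots\cup K_{10}$ with $|C|=r$. Start a path at each
vertex of $K_h$, and stop a path when it reaches $C$. If $u$ paths continue
beyond some layer, then $C$ has exactly $u$ vertices in later layers. So we can
lead these paths to a set of $u$ vertices of the next layer that includes all
vertices of $C$ in that layer. This joins $K_h$ to $C$ by $r$ disjoint paths
that do not go back beyond $K_h$. The case $h=1$ is (a). The mirror image of
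this argument applies to sets $C\subseteq K_1\cup\dots\cup K_h$.

For (b), let $h$ be least such that $K_1\cup\dots\cup K_h$ contains $r$
vertices of one of the two sets. It contains fewer than $2r$ vertices of the
other set, which therefore has at least $r$ vertices in later layers. Join
$K_h$ backwards to the first set and forwards to the second, and concatenate
the paths.
\end{proof}

Let $Y$ be a set, covered by at most five subsets $R_1,R_2,\ldots$ of the same
size $r$; repetitions are allowed. The associated \emph{star} $G=(V,E)$
consists of the vertices in $Y$ and of disjoint legs of width $r$, one for each
index $i$. The wires of leg $i$ are named by the elements of $R_i$, and every
$y\in R_i$ is adjacent to the terminal of wire $y$ in leg $i$. We only use
connected stars.

For $W\subseteq V$ let $E(W)$ be the set of edges with an end in $W$. We say
that $W$ \emph{covers} the subsets of $E(W)$. For $U\subseteq V$ let $\delta U$
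be the set of edges with exactly one end in $U$. Then
$\delta(U\sd U')=\delta U\sd\delta U'$, and $\delta U$ determines $U$ up to
complementation. A set $U$ is \emph{thin} on a leg if it contains fewer than
$3r$ of its core vertices. It is \emph{thick} on the leg if its complement is
thin there, and \emph{mixed} if it is neither thin nor thick.
Lemma~\ref{lem:leg} has two immediate consequences.
\begin{enumerate}
\item[(A)] If $U$ is mixed on a leg, then this leg contains $r$ disjoint paths
  from $U$ to $V\setminus U$.
\item[(B)] If $U$ is not thin on leg $i$ and not thick on leg $i'\neq i$, then
  these two legs together with $Y$ contain $|R_i\cap R_{i'}|$ disjoint paths
  from $U$ to $V\setminus U$.
\end{enumerate}
Each of these paths meets every cover of $\delta U$.

\subsection{Orienting the small cuts}

We select one side of every cut with a small cover, much as a haven does in the
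analysis of the Cai--F\"urer--Immerman graphs in~\cite{DR}. \emph{Mark} $m$ of
the legs, where $m\in\{3,5\}$. A \emph{split} is a partition of the marked legs
into three parts with fewer than $m/2$ legs each; its sizes are $1,1,1$ or
$2,2,1$. Given a split, let $c(y)$ be the number of parts that contain a leg
$i$ with $y\in R_i$. Define
\[
\sigma=r+\min_{i\neq i'}|R_i\cap R_{i'}|,\qquad
\mu=\min\,|\{y:c(y)\ge2\}|,\qquad
\nu=\min\sum_{y\in Y}\max(c(y)-1,0),
\]
where the first minimum is over marked legs and the other two are over splits.
Call $U$ \emph{narrow} if $\delta U$ has a cover of size less than $\sigma$.
Let $\CT$ be the family of narrow sets that are thin on more than half of the
marked legs.

\begin{lemma}\label{lem:orient}
Let $U$ be narrow.
\begin{enumerate}
\item[(a)] If $U$ is mixed on a marked leg, then it is thin on all other marked
  legs or thick on all of them.
\item[(b)] Exactly one of $U$ and $V\setminus U$ lies in $\CT$.
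\item[(c)] If $U\in\CT$ and $U\sd\{v\}$ is narrow, then $U\sd\{v\}\in\CT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i\neq i'$ be two of the other marked legs. Then $U$ is thin on $i$ or
thick on $i'$, since otherwise (A) and (B) would together give $\sigma$
disjoint paths from $U$ to its complement. So if $U$ is not thin on some other
leg $i$, it is thick on all the other legs except possibly $i$. Exchanging the
roles of $i$ and $i'$ shows that it is thick on $i$ as well.

(b) This follows from (a), because $m\ge3$ is odd.

(c) Otherwise, by (b), there is a leg on which $U$ is thin and $U\sd\{v\}$ is
thick. These sets would differ in more than $4r$ vertices.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $U_1,U_2,U_3\in\CT$ with $U_1\sd U_2\sd U_3=V$.
\begin{enumerate}
\item[(a)] If $W$ covers each of $\delta U_1,\delta U_2,\delta U_3$, then
  $|W|\ge\mu$.
\item[(b)] If $W_\beta\cup W_\gamma$ covers $\delta U_\alpha$ whenever
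  $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, then $|W_1|+|W_2|+|W_3|\ge\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\alpha$ be the set of marked legs on which $U_\alpha$ is not thin, so
$|P_\alpha|\le(m-1)/2$. Three thin sets cannot cover a core, so every marked
leg lies in some $P_\alpha$.

We claim that the $P_\alpha$ are disjoint. For $m=3$ this follows by counting.
For $m=5$, an overlap forces all three sets to have size $2$, with one leg $i$
lying in exactly two of them, say in $P_1$ and $P_2$. By
Lemma~\ref{lem:orient}(a), a member of $\CT$ that is not thin on two marked
legs is mixed on none. So on leg $i$ the sets $U_1$ and $U_2$ are thick and
$U_3$ is thin. Then some core vertex lies in $(U_1\cap U_2)\setminus U_3$,
contrary to $U_1\sd U_2\sd U_3=V$.

Thus $P_1,P_2,P_3$ form a split. On a leg in $P_\alpha$, more than $4r$ core
vertices lie outside the two other sets, and hence in $U_\alpha$. Join $r$ of
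them to the terminals by Lemma~\ref{lem:leg}(a). For $y\in Y$, let $T_y$ be the
tree formed by $y$ and the paths that start at its neighbours in the marked
legs. These trees are pairwise disjoint.

If $c(y)\ge2$, then $T_y$ contains an edge of $\delta U_\alpha$ for each part
$P_\alpha$ counted by $c(y)$. So $T_y$ meets $W$, which proves (a). In (b),
$T_y$ meets $W_1\cup W_2\cup W_3$ if $c(y)=2$. If $c(y)=3$, it meets the union
of any two of these three sets, and therefore at least two of them. Summing
over $y$ proves (b).
\end{proof}

\subsection{From orientations to solutions}

We use the version of the Cai--F\"urer--Immerman construction from
\cite[Section~3]{Rob}. Fix $v_1\in V$, and write $E(v)$ for $E(\{v\})$. The
\emph{nodes} of $\CA$ are the pairs $(v,\alpha)$, where $v\in V$ and
$\alpha\in\F^{E(v)}$ has even weight. The nodes of $\CB$ are defined in the
same way, except that the weight is odd for $v=v_1$. We say that $(v,\alpha)$
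lies \emph{above} $v$. In both graphs, $(v,\alpha)$ and $(w,\beta)$ are
adjacent if $vw\in E$ and $\alpha_{vw}=\beta_{vw}$. We call $\CA$ and $\CB$ the
\emph{companions} of $G$.

Vertices in $Y$ have degree at most $5$, terminals have degree $2$, and all
other vertices have degree at most $3$. A node above $v$ has at most
$2^{\max(\deg w-2,0)}$ neighbours above each neighbour $w$ of $v$. So the
companions have $O(r)$ nodes and maximum degree at most $8+2=10$.

\begin{proposition}\label{prop:sol}
For the companions of a star, and any choice of marked legs:
\begin{enumerate}
\item[(a)] $\ISO{k}$ is solvable for every positive integer $k<\min(\sigma,\mu)$;
\item[(b)] $\LAS{t}$ is solvable if $2t<\sigma$ and $3t<\nu$, and so is
  $\LASP{t}$ if moreover $2t<\mu$;
\item[(c)] $\ISO{r-1/2}$ is solvable if $m=3$ and the three marked legs have
  the same set $R_i$.
\end{enumerate}
\end{proposition}

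The solutions are defined through characters, following Grigoriev~\cite{Gri}
and Schoenebeck~\cite{Sch}. This method was brought to graph isomorphism in
\cite{CSS,OWWZ}.

\begin{proof}
We work with real functions of $z\in\F^E$. For $S\subseteq E$ let
$\chi_S(z)=(-1)^{\sum_{e\in S}z_e}$. Let $\CF(W)$ be the span of the $\chi_S$
with $S\subseteq E(W)$, that is, the space of functions that depend on the
coordinates in $E(W)$ only. Put $\sg(U)=-1$ if $v_1\in U$, and $\sg(U)=1$
otherwise.

For nodes $a=(v,\alpha)$ of $\CA$ and $b=(v,\beta)$ of $\CB$, let $\xi_{ab}$ be
the indicator function of the condition $z|_{E(v)}=\alpha+\beta$. For nodes
above different vertices let $\xi_{ab}=0$. Put $\xi_p=\prod_{ab\in p}\xi_{ab}$.
Then $\xi_{p\cup q}=\xi_p\xi_q$ and $\xi_p\in\CF(W_p)$, where $W_p$ is the set
of vertices below the domain of $p$. If $\xi_p(z)=1$, then $p$ adds
$z|_{E(v)}$ to each node above $v$ in its domain, and so is a local
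isomorphism. For $a$ and $b$ above $v$ we have
\begin{equation}\label{eq:ok}
\textstyle\sum_{b'}\xi_{ab'}=\sum_{a'}\xi_{a'b}=o_v,\qquad\text{where}\quad
o_v=\frac12\bigl(1+\sg(\{v\})\chi_{\delta\{v\}}\bigr).
\end{equation}

Let $\CU$ be a family of subsets of $V$ that contains $\emptyset$ and no
complementary pair. Define a linear functional $L_\CU$ by
\[
L_\CU(\chi_S)=\begin{cases}\sg(U)&\text{if }S=\delta U\text{ with }U\in\CU,\\
0&\text{if there is no such }U.\end{cases}
\]
It has the following two properties.
\begin{enumerate}
\item[(C)] Let $v\in W$, and suppose that $U\sd\{v\}\in\CU$ for all $U\in\CU$
  with $\delta U\subseteq E(W)$. Then $L_\CU(\varphi\,o_v)=L_\CU(\varphi)$ for
  all $\varphi\in\CF(W)$. Indeed, the hypothesis gives
  $\sg(\{v\})L_\CU(\chi_{S\sd\delta\{v\}})=L_\CU(\chi_S)$ for
  $S\subseteq E(W)$.
\item[(D)] If $\CU$ is closed under $\sd$, then $L_\CU(\varphi)\ge0$ for all
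  $\varphi\ge0$. Indeed, $L_\CU(\varphi)$ is the average of $\varphi\psi$ over
  $\F^E$, where $\psi=\sum_{U\in\CU}\sg(U)\chi_{\delta U}$, and
  $\psi^2=|\CU|\psi$ shows that $\psi\ge0$.
\end{enumerate}
Put $L=L_\CT$ and $X_p=L(\xi_p)$. Then $X_\emptyset=1$, and $X$ is supported by
local isomorphisms. By Lemma~\ref{lem:orient}(c), property (C) applies to $L$
whenever $|W|<\sigma$.

\paragraph{The equations.} We verify $\CONT{\ell}$ and $\COMP{\ell}$ for
$1\le\ell<\sigma$. Let $|p|=\ell-1$, $a=(v,\alpha)$ and $b=(w,\beta)$. By
\eqref{eq:ok} and (C) with $W=W_p\cup\{v\}$,
\[
\textstyle\sum_{b'}X_{p\conc ab'}=L(\xi_po_v)=X_p,
\]
and likewise for the sum over $a'$. Both sides of the compatibility equation
vanish unless $e=vw$ is an edge. If it is, let $\theta$ be the indicator
function of $z_e=\alpha_e+\beta_e$. Then
\[
\textstyle\sum_{a'}A_{aa'}\xi_{a'b}=\theta\,o_w\qquad\text{and}\qquad
\sum_{b'}\xi_{ab'}B_{b'b}=\theta\,o_v .
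\]
The function $\xi_p\theta$ lies both in $\CF(W_p\cup\{w\})$ and in
$\CF(W_p\cup\{v\})$. By (C), both sides of the equation equal $L(\xi_p\theta)$.

\paragraph{Non-negativity.} Let $|p|<\min(\sigma,\mu)$ and
$\CU=\{U\in\CT:\delta U\subseteq E(W_p)\}$. This family is closed under $\sd$.
For if $U_1,U_2\in\CU$ and $U_1\sd U_2\notin\CT$, then the complement $U_3$ of
$U_1\sd U_2$ lies in $\CT$, contradicting Lemma~\ref{lem:triple}(a). Hence
$X_p=L_\CU(\xi_p)\ge0$ by (D). This proves~(a).

\paragraph{Semidefiniteness.} Let $2t<\sigma$ and $3t<\nu$. Consider the edge
sets that have a cover of size at most $t$. Write $S\sim S'$ if
$S\sd S'=\delta U$ for some $U\in\CT$. Suppose that $S_1\sd S_2=\delta U_3$ and
$S_2\sd S_3=\delta U_1$ with $U_1,U_3\in\CT$. Then
$S_1\sd S_3=\delta(U_1\sd U_3)$, so $U_1\sd U_3$ is narrow. If its complement
$U_2$ were in $\CT$, then covers of $S_1,S_2,S_3$ would contradict
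Lemma~\ref{lem:triple}(b). So $U_1\sd U_3\in\CT$. It follows that $\sim$ is an
equivalence relation, and that within each of its classes
\[
L(\chi_{S_1}\chi_{S_3})=L(\chi_{S_1}\chi_{S_2})\,L(\chi_{S_2}\chi_{S_3}).
\]
Fixing $S_2$ in each class, we see that the matrix $(L(\chi_S\chi_{S'}))$ is
block diagonal with blocks of the form $uu\T$. It is thus positive
semidefinite. Every $\xi_p$ with $|p|\le t$ is a linear combination of these
$\chi_S$. Hence the matrix with entries $X_{p\cup q}=L(\xi_p\xi_q)$ is positive
semidefinite too. Together with the previous paragraphs, this proves~(b).

\paragraph{The half step.} In (c) we have $\sigma=2r$. For every $W$ with
$|W|\le r$, choose a marked leg that contains fewer than $r$ vertices of $W$.
By (A), no set $U$ with $\delta U\subseteq E(W)$ is mixed on this leg. Let
$\CU_W$ consist of those such $U$ that are thin on it. The symmetric difference
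of two thin sets is not thick, so $\CU_W$ is closed under $\sd$. It also
contains $\{v\}$ for all $v\in W$. So (C) and (D) apply to $L_W=L_{\CU_W}$.

Let $W'\subseteq W$ with $|W'|<r$. By (A) and (B), a set $U$ with
$\delta U\subseteq E(W')$ is thin on all marked legs or thick on all of them.
Therefore $L_W$ and $L$ agree on $\CF(W')$.

Now put $X'_p=L_{W_p}(\xi_p)\ge0$ for $|p|\le r$. For $|p|<r$ we have
$X'_p=X_p$, so all equations of levels below $r$ hold. For $|p|=r-1$, a node
$a$ above $v$, and $W=W_p\cup\{v\}$,
\[
\textstyle\sum_{b'}X'_{p\conc ab'}=L_W(\xi_po_v)=L_W(\xi_p)=L(\xi_p)=X'_p .
\]
The sum over $a'$ is treated in the same way, because only nodes $a'$ above the
same vertex as $b$ contribute. So $\CONT{r}$ holds as well.
\end{proof}

\subsection{Distinguishing the companions}

We distinguish the companions by counting homomorphisms from $G$. The following
lemma is due to Roberson~\cite{Rob}; we include the short proof.

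\begin{lemma}\label{lem:hom}
There are more homomorphisms from $G$ to $\CA$ than from $G$ to $\CB$.
\end{lemma}

\begin{proof}
A homomorphism from $G$ to a companion projects to a homomorphism
$\pi\colon G\to G$. The lifts of a given $\pi$ are the solutions of a linear
system over $\F$, which expresses the parity and adjacency conditions. The
systems for $\CA$ and $\CB$ have the same coefficient matrix, and the one for
$\CA$ is homogeneous. So $\pi$ has at least as many lifts to $\CA$ as to $\CB$.
The identity has a lift to $\CA$. A lift of it to $\CB$ would be a subgraph of
$G$ with exactly one vertex of odd degree, which is impossible.
\end{proof}

Introduce a variable $x_y$ for each $y\in Y$. Let $\lambda_i$ be the function
of the variables $(x_y)_{y\in R_i}$ that counts the homomorphisms from leg $i$
that map the terminal of each wire $y$ to a neighbour of $x_y$. In either
companion, the number of homomorphisms from $G$ is the sum of all values of
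$\prod_i\lambda_i$.

\begin{lemma}\label{lem:legfn}
Let $X$ be admissible of level at least $r$, and let it satisfy $\COMP{\ell}$
for $\ell\le r$. Then every $\lambda_i$ is preserved.
\end{lemma}

\begin{proof}
Build up the leg from $K_{10}$ towards the terminals. At each stage, count the
homomorphisms as a function of the images of the current ends of the $r$ wires.
Initially this is the constant $1$. Extending a wire by one vertex slides its
variable, and adding a rung between two current ends multiplies by an atomic
function. A final slide of each variable gives $\lambda_i$. So
Lemma~\ref{lem:pres} applies.
\end{proof}

\begin{corollary}\label{cor:dist}
The companions are distinguished by $\ISO{r}$ if $|Y|=r$, and by $\ISO{r+1/2}$
if $|Y|=r+1$.
\end{corollary}

\begin{proof}
A solution would be non-negative and, by Theorem~\ref{thm:GO}(b), admissible of
level $|Y|$. By Lemmas~\ref{lem:legfn} and~\ref{lem:pres}, the function
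$\prod_i\lambda_i$ would be preserved. It would thus have the same sum over
both graphs, contrary to Lemma~\ref{lem:hom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:impl}, it suffices to find graphs for which $\Sigma$ is
unsolvable while all \emph{unlisted} systems are solvable. By these we mean the
systems not listed as implying $\Sigma$. For $\ISO{1}$ and $\ISO{3/2}$ there
are none, and the two graphs on two vertices will do. The systems $\ISO{5/2}$
and $\LASP{1}$ are equivalent and have identical columns in the table, so we
need only treat the latter.

In all remaining cases we take the companions of a star whose width is linear
in the level of $\Sigma$. Solvability always comes from
Proposition~\ref{prop:sol}. All legs are marked unless we say otherwise.

\medskip\noindent
\emph{Case $\Sigma=\ISO{k}$ for an integer $k\ge2$.} Take $|Y|=r=k$ and
$R_1=R_2=R_3=Y$. By Corollary~\ref{cor:dist}, $\Sigma$ is unsolvable. We have
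$c(y)=3$ for all $y$, so
\[
(\sigma,\mu,\nu)=(2k,\,k,\,2k).
\]
Hence $\ISO{k-1/2}$ is solvable, and so are $\LAS{s}$ for $3s<2k$ and
$\LASP{s}$ for $2s<k$. This accounts for all unlisted systems.

\medskip\noindent
\emph{Case $\Sigma=\ISO{k+1/2}$ for an integer $k\ge4$.} Take
$Y=\{1,\ldots,k+1\}$ and $R_i=Y\setminus\{i\}$ for $i=1,\ldots,5$. By
Corollary~\ref{cor:dist}, $\Sigma$ is unsolvable. Every split has exactly one
part consisting of a single leg $i$. Then $c(i)=2$, and $c(y)=3$ for all
$y\neq i$. So
\[
(\sigma,\mu,\nu)=(2k-1,\,k+1,\,2k+1).
\]
Hence $\ISO{k}$ is solvable. So is $\LAS{s}$ for $3s\le2k$, since then
$2s\le4k/3<\sigma$, and so is $\LASP{s}$ for $2s\le k$. This accounts for all
unlisted systems.

\medskip\noindent
\emph{Case $\Sigma=\ISO{7/2}$.} Take $Y=\{1,2,3,4\}$ and $R_i=Y\setminus\{i\}$
for $i=1,2,3$. By Corollary~\ref{cor:dist}, $\Sigma$ is unsolvable. Here
$(\sigma,\mu,\nu)=(5,4,5)$. Hence $\ISO{3}$, $\LAS{1}$ and $\LASP{1}$ are
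solvable, which accounts for all unlisted systems.

\medskip\noindent
\emph{Case $\Sigma=\LAS{t}$.} Let $Y$ be the disjoint union of sets
$Y_1,Y_2,Y_3$ of size $t$, and take
\[
R_1=Y_1\cup Y_2,\qquad R_2=Y_2\cup Y_3,\qquad R_3=Y_3\cup Y_1 .
\]
Thus $r=2t$ and $c(y)=2$ for all $y$, so $\sigma=\mu=\nu=3t$. Hence
$\ISO{3t-1}$ is solvable, and so are $\LAS{s}$ and $\LASP{s}$ for $s<t$. This
accounts for all unlisted systems.

Suppose that $X$ solves $\LAS{t}$. By Lemmas~\ref{lem:sdp}(b)
and~\ref{lem:legfn}, the functions $\lambda_1,\lambda_2,\lambda_3$ are
preserved. Read them as matrices, with rows and columns indexed by the values
of the variables for $(Y_1,Y_2)$, $(Y_2,Y_3)$ and $(Y_3,Y_1)$, respectively.
The number of homomorphisms from $G$ is the trace of their matrix product. This
product is preserved by Lemma~\ref{lem:sdp}(c). Multiplying it by the atomic
function $\bx=\bz$ and summing, we find that the traces over $\CA$ and $\CB$
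agree. This contradicts Lemma~\ref{lem:hom}.

\medskip\noindent
\emph{Case $\Sigma=\LASP{t}$.} To the previous star add two legs with
$R_4=R_5=R_1$. Marking legs $1,2,3$ shows, as before, that $\ISO{3t-1}$ is
solvable, as is $\LASP{s}$ for $s<t$. Marking legs $1,4,5$ instead gives
$\sigma=\nu=4t$, so $\LAS{s}$ is solvable for $3s<4t$. This accounts for all
unlisted systems.

Finally, a solution of $\LASP{t}$ would preserve the pointwise product
$\lambda_1\lambda_4\lambda_5$, by Lemma~\ref{lem:pres}(c). With this function
in place of $\lambda_1$, the trace argument again contradicts
Lemma~\ref{lem:hom}.
\end{proof}

\end{document}
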